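# Positive set-Markov processes are Doob transforms

Claude

*Autonomous unpublished manuscript*

## Abstract

Balan and Ivanoff proved that a set-indexed transition system defines a Markov process if and only if it satisfies an infinite family of permutation identities. We reduce these identities to a single two-step identity and solve it for all systems with positive densities. Wherever the index sets are not totally ordered, the solutions are exactly the Doob transforms of convolution systems. The densities need only be measurable. For regular multiparameter processes with unbounded state space we then prove a Lévy–Khintchine representation, in which the large jumps may have infinite total intensity. In particular, in dimension $d\ge2$, every positive set-Markov sheet with continuous paths is a Gaussian sheet with independent increments, pinned at a random total.

## 1. Setting and previous results

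Let $\mathcal L$ be a *lattice of sets*, that is, a family closed under pairwise unions and intersections. A real process $(X_B)_{B\in\mathcal L}$ is *additive* if $X_{B\cup D}+X_{B\cap D}=X_B+X_D$ a.s. For $B\subseteq B'$, the increment $X_{B'\setminus B}=X_{B'}-X_B$ then depends only on the set $B'\setminus B$.

Put $\mathcal F_B=\sigma(X_D:D\subseteq B)$. An additive process is *set-Markov* if there are kernels $Q_{BB'}$ with
$$P(X_{B'}\in\cdot\mid\mathcal F_B)=Q_{BB'}(X_B,\cdot),\qquad B\subseteq B'.$$
This property passes to sublattices.

A *Markov system* $(\rho,Q)$ consists of probability measures $\rho_B$ and Markov kernels $Q_{BB'}$, with $Q_{BB}$ the identity, such that for $B\subseteq B'\subseteq B''$
$$\rho_BQ_{BB'}=\rho_{B'},\qquad Q_{BB'}Q_{B'B''}=Q_{BB''}\quad\rho_B\text{-a.e.}$$
It is *realisable* if some set-Markov process has these marginals and kernels. In [BI], $\mathcal L$ consists of the non-empty finite unions of indexing sets, and $\rho_B=\mu Q_{\emptyset'B}$ for an initial law $\mu$.

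The best previous results I know are the following.

* Balan and Ivanoff [BI, Proposition 5 and Theorem 1] proved that realisability is equivalent to their Assumption 1. This equates two $(n+1)$-fold integrals for every $n$ and every pair of consistent orderings of a semilattice of size $n$. Their Theorem 2 restates the condition in terms of generators and semigroups. Their examples are processes with independent increments, empirical processes and Dirichlet processes.
* Balan [B] constructed set-Markov random probability measures under a similar consistency condition. She added Pólya examples and proved stability under Bayesian updating.
* Herbin and Merzbach [HM, Theorem 6.5] settled the translation-invariant case: a spatially homogeneous $Q$ corresponds exactly to independent increments.
* Balança [Ba] obtained a construction theorem without a permutation condition, but for a different Markov property.

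None of these works determines the solutions of the consistency condition beyond the translation-invariant case.

The densities we shall find have the form $h(\sum y_i)\prod k_i(y_i)$. This form is familiar from Lévy random bridges [HHM] and from Darroch's $F$-independence [D, J]. What is new, to my knowledge, is that the set-Markov property forces it. The result is analogous to the Hammersley–Clifford theorem, and like that theorem it needs a positivity hypothesis.

## 2. Results

Write $\tilde Q_{BB'}(x,\Gamma)=Q_{BB'}(x,x+\Gamma)$ for the kernel of the increment. A *diamond* consists of two incomparable sets $B_1,B_2\in\mathcal L$ together with $B_0=B_1\cap B_2$ and $B_3=B_1\cup B_2$.

**Theorem A.** *A Markov system on any lattice of sets is realisable if and only if, for every diamond and $\rho_{B_0}$-a.e. $x$,*
$$\tilde Q_{B_0B_1}(x,dy)\,\tilde Q_{B_1B_3}(x+y,dz)=\tilde Q_{B_0B_2}(x,dz)\,\tilde Q_{B_2B_3}(x+z,dy).\tag{1}$$

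This reduction is elementary. The main theorem solves (1).

Let the state space $(E,m)$ be one of the following:

* $\mathbb R$, or $(0,\ell)$ with $0<\ell\le\infty$, with Lebesgue measure;
* $\mathbb Z$, or $\mathbb Z\cap[0,\ell]$ with $1\le\ell\le\infty$, with counting measure.

Put $E_n=\{x\in E^n:x_1+\dots+x_n\in E\}$. Functions on $E$ are extended by zero.

Call a Markov system *positive* if, for all $B\subsetneq B'$, the measure $\rho_B(dx)\tilde Q_{BB'}(x,dy)$ is equivalent to $m\otimes m$ restricted to $E_2$. We then write $\tilde Q_{BB'}(x,dy)=q_{BB'}(x,y)\,m(dy)$.

Join two members of $\mathcal L$ by an edge when they are incomparable. A *block* is the sublattice generated by a connected component of this graph with at least two vertices.

**Theorem B (main theorem).** *A positive Markov system is realisable if and only if, on each block, there are measurable functions $h_B,k_C:E\to(0,\infty)$ such that*
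$$q_{BB'}(x,y)=k_{B'\setminus B}(y)\,\frac{h_{B'}(x+y)}{h_B(x)}\quad\text{a.e. on }E_2,\qquad B\subsetneq B'.\tag{2}$$
*On a block these functions are unique up to the replacements*
$$h_B(x)\to e^{\theta x+v(B)}h_B(x),\qquad k_{B'\setminus B}(y)\to e^{-\theta y+v(B)-v(B')}k_{B'\setminus B}(y),\tag{3}$$
*where $\theta\in\mathbb R$ and $v$ is an additive set function.*

Define $f_B$ by $\rho_B=f_Bh_B\,m$. Given (2), the axioms of a Markov system say precisely that $\int f_Bh_B\,dm=1$ and that, a.e. on $E$,
$$k_{B''\setminus B}=k_{B'\setminus B}*k_{B''\setminus B'},\qquad f_{B'}=f_B*k_{B'\setminus B},\qquad h_B(x)=\int k_{B'\setminus B}(y)h_{B'}(x+y)\,m(dy).\tag{4}$$
So the positive realisable systems on a block are parametrised by a convolution system $k$, an entrance law $f$ and a harmonic function $h$. No further consistency condition remains.

### Multiparameter processes

Let $d\ge2$ and $U=(0,1)^d$. Let $\mathcal L_d$ be the lattice of non-empty finite unions of boxes $(0,z]$, $z\in U$. Any two members are both incomparable with $(0,1-\varepsilon]\times(0,\varepsilon]^{d-1}$ for small $\varepsilon$. Hence $\mathcal L_d$ is a single block.

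A *sheet* is a process $(X_z)_{z\in[0,1)^d}$ that vanishes when some coordinate is zero. Inclusion–exclusion defines $X_C$ for every finite union $C$ of boxes $(a,b]\subset U$. For sheets, the terms set-Markov and positive refer to $\mathcal L_d$. A sheet is *regular* if it is continuous in probability and a.s. bounded on the dyadic points of each $(0,z]$.

A *triplet* $(b,\Lambda,\Pi)$ consists of a continuous deterministic sheet $b$, a measure $\Lambda$ on $U$, and a measure $\Pi$ on $U\times(\mathbb R\setminus\{0\})$. We require that neither measure charges a hyperplane $\{z_i=\text{const}\}$, and that
$$\Lambda(K)+\int_{K\times[-r,r]}y^2\,d\Pi<\infty\qquad\text{for all }K=(0,z]\text{ and all }r<\infty.$$
We allow $\Pi(K\times\{|y|>1\})=\infty$.

Let $\pi_C$ be the law with characteristic function
$$\exp\Big(iub_C-\tfrac12u^2\Lambda(C)+\int_{C\times[-1,1]}(e^{iuy}-1-iuy)\,d\Pi\Big).$$
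Let $\Pi_C^>$ be the restriction of $\Pi(C\times\cdot)$ to $\{|y|>1\}$, and put
$$\lambda_C=\pi_C*\sum_{n\ge0}\frac{(\Pi_C^>)^{*n}}{n!}.\tag{5}$$

**Theorem C.** *Let $E$ be unbounded. For every regular positive set-Markov sheet there is a triplet such that (2) and (4) hold with $k_C\,m=\lambda_C$ and $f_B\,m=\lambda_B$.*

*Conversely, suppose a triplet gives measures $\lambda_C=k_C\,m$ with $k_C:E\to(0,\infty)$ for all non-empty $C$. Suppose the functions $h_B:E\to(0,\infty)$ satisfy the last identity in (4) and $\int h_B\,d\lambda_B=1$. Then (2) and $\rho_B=h_B\lambda_B$ define a regular positive set-Markov sheet.*

If the measures $\Pi_C^>$ are finite, for instance if the jumps are bounded, then $X$ is a Doob transform of an ordinary process with independent increments. Section 8 shows that this fails in general.

**Corollary D.** *Let $d\ge2$, and let $X$ be a sheet with continuous paths on $[0,1]^d$. Suppose the law of $(X_B,X_{B'})$ is equivalent to planar Lebesgue measure for all $B\subsetneq B'$ in $\mathcal L_d$. Then $X$ is set-Markov if and only if it has the law of*
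$$C\longmapsto\beta_C+W_C+\frac{\Lambda(C)}{\Lambda(U)}\,(Z-W_U).\tag{6}$$
*Here $\Lambda$ is a finite measure of full support that charges no hyperplane $\{z_i=\text{const}\}$, and $W$ is Gaussian white noise with variance measure $\Lambda$. The sheet $\beta$ is deterministic and continuous on $[0,1]^d$, with $\beta_{(1,\dots,1)}=0$. The real random variable $Z$ is arbitrary and independent of $W$.*

## 3. Proof of Theorem A

Condition (1) is necessary, because both sides are the conditional law of $(X_{B_1\setminus B_0},X_{B_2\setminus B_0})$ given $X_{B_0}=x$.

For sufficiency we use Birkhoff's description of a finite sublattice $\mathcal K$. Let $\bot$ and $\top$ be its least and greatest members. Divide $\top\setminus\bot$ into *cells*, where two points lie in the same cell if they belong to the same members of $\mathcal K$. Write $p\le p'$ if every member containing the cell $p'$ contains $p$.

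The members of $\mathcal K$ are exactly the unions of $\bot$ with a down-set of cells. Maximal chains correspond to linear extensions of this order. Any two linear extensions are connected by swaps of adjacent incomparable cells.

Run the Markov chain with initial law $\rho_\bot$ and kernels $Q$ along a maximal chain. This gives a joint law for the initial value $X_\bot$ and the cell increments $(\xi_p)$.

A swap replaces one route through a diamond by the other. By (1), it preserves the conditional law of the two increments given the past. It also preserves their sum, and hence the conditional law of the later increments. So the joint law does not depend on the maximal chain.

Put $X_B=X_\bot+\sum_{p\subseteq B}\xi_p$ for $B\in\mathcal K$. This process is additive. It is Markov with kernels $Q$ along every chain, since every chain extends to a maximal one.

The values along a maximal chain of $\mathcal K$ determine all values on $\mathcal K$. The laws so constructed are therefore consistent as $\mathcal K$ increases, and Kolmogorov's theorem gives an additive process on $\mathcal L$.

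Finally, given $D_1,\dots,D_n\subseteq B\subseteq B'$, choose a finite sublattice containing these sets and a maximal chain through $B$ and $B'$. The $X_{D_i}$ are functions of the chain up to $B$. Hence $X_{B'}$ has conditional law $Q_{BB'}(X_B,\cdot)$ given them and $X_B$. A monotone class argument completes the proof. ∎

## 4. A functional equation

Functions in this section are real and Borel. Write $\Delta_vF=F(\cdot+v)-F$. We use two standard facts.

* Translation is continuous for local convergence in measure.
* Suppose $\Delta_{(t,0)}\Delta_{(0,r)}F=0$ a.e. within a rectangle, for all $t,r$. Then $F(x,y)=\alpha(x)+\beta(y)$ a.e. on that rectangle. To see this, use Fubini's theorem to fix a generic $(x',y')$ in the identity $F(x,y)=F(x,y')+F(x',y)-F(x',y')$. We call this the *rectangle rule*.

The first lemma is a version of Pexider's equation.

**Lemma 1.** *If $\varphi_1(x)+\varphi_2(y)+\varphi_3(x+y)=0$ a.e. on $E_2$, or on an open rectangle, then each $\varphi_i$ is a.e. affine on the corresponding range. The same holds for $\varphi_1(x)+\varphi_2(y)+\varphi_3(z)+\varphi_4(x+y+z)=0$ on an open box.*

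*Proof.* In the discrete case $\varphi_3(x+y)-\varphi_3(x)-\varphi_3(y)+\varphi_3(0)=0$, and the claim follows by taking $y=1$.

In the continuous case apply $\Delta_{(t,0)}\Delta_{(s,-s)}$. This gives $\Delta_s\Delta_t\varphi_1=0$ a.e. near any given point, for all small $s,t$. So $\Delta_t\varphi_1$ is a.e. a constant $c(t)$ there. The function $c$ is continuous and locally additive, so $c(t)=\theta t$. Thus $\varphi_1$ is locally affine, hence affine. The same holds for $\varphi_2$, and then for $\varphi_3$.

For four terms, fix one variable at a generic value and use the three-term case. ∎

The next lemma would be routine for smooth functions. Our functions are logarithms of densities and need not be locally integrable.

**Lemma 2.** *Suppose $\Delta_{(t,0)}\Delta_{(0,r)}\Delta_{(s,-s)}a=0$ a.e. on a neighbourhood of a point of $\mathbb R^2$, for all small $r,s,t$. Then $a(x,y)=\varphi_1(x)+\varphi_2(y)+\varphi_3(x+y)$ a.e. near that point.*

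*Proof.* Take the point to be the origin, and let $I$ be a small interval around $0$. We shrink neighbourhoods finitely many times without further comment. By the rectangle rule, for every small $s$,
$$u_s(x,y):=a(x+s,y-s)-a(x,y)=\alpha_s(x)+\beta_s(y)\quad\text{a.e. on }I^2.$$

*Normalisation.* Fix the free constant by requiring $\int_I\arctan\alpha_s=0$. Explicitly, let $\beta_s(y)$ be the unique root $\beta$ of
$$\int_I\arctan(u_s(x,y)-\beta)\,dx=0,$$
and let $\arctan\alpha_s(x)$ be the average of $\arctan(u_s(x,y)-\beta_s(y))$ over $y\in I$. These versions are jointly Borel.

The map $s\mapsto\alpha_s$ is continuous in measure. Indeed, if $s_n\to s$, then $u_{s_n}\to u_s$ a.e. along a subsequence. By dominated convergence and strict monotonicity, the roots $\beta_{s_n}(y)$ converge to $\beta_s(y)$ for a.e. $y$. So $\alpha_{s_n}\to\alpha_s$ a.e. along that subsequence.

*A continuous cocycle.* The identity $u_{s+t}(x,y)=u_s(x,y)+u_t(x+s,y-s)$ shows that there is a constant $\gamma(s,t)$ with
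$$\alpha_{s+t}(x)-\alpha_s(x)-\alpha_t(x+s)=\gamma(s,t)=\beta_s(y)+\beta_t(y-s)-\beta_{s+t}(y)\tag{7}$$
for a.e. small $x,y$. The left side is continuous in measure as a function of $(s,t)$, so $\gamma$ is continuous. Expanding $\alpha_{s+t+r}$ in two ways gives
$$\gamma(s,t)+\gamma(s+t,r)=\gamma(t,r)+\gamma(s,t+r).\tag{8}$$

*Removing the cocycle.* We use the classical averaging argument. Replacing $(\alpha_s,\beta_s)$ by $(\alpha_s+\psi(s),\beta_s-\psi(s))$ adds $\psi(s+t)-\psi(s)-\psi(t)$ to $\gamma$, and preserves (8).

Take $\psi(s)=\delta^{-1}\int_0^\delta\gamma(s,r)\,dr$ for a small $\delta>0$. Averaging (8) over $r\in[0,\delta]$ shows that the new cocycle is
$$\gamma_1(s,t)=\frac1\delta\int_t^{t+\delta}\gamma(s,r)\,dr-\psi(s).$$
Thus $\gamma_1(s,0)=0$, and $\partial_2\gamma_1$ exists and is continuous.

Put $\eta(s)=\partial_2\gamma_1(s,0)$. Differentiating (8) for $\gamma_1$ at $r=0$ gives $\partial_2\gamma_1(s,t)=\eta(s+t)-\eta(t)$. Hence
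$$\gamma_1(s,t)=\Psi(s+t)-\Psi(s)-\Psi(t),\qquad\Psi(s)=\int_0^s\eta.$$
After a second replacement, with $\psi=-\Psi$, we have $\gamma=0$.

*Conclusion.* By Fubini's theorem, choose $x_0,y_0$ close to $0$ at which (7) holds for a.e. small $(s,t)$. Put $\varphi_1(x)=\alpha_{x-x_0}(x_0)$ and $\varphi_2(y)=\beta_{y_0-y}(y_0)$. Then, for a.e. small $(x,y,t)$,
$$\alpha_t(x)=\varphi_1(x+t)-\varphi_1(x),\qquad\beta_t(y)=\varphi_2(y-t)-\varphi_2(y).$$
So $a(x,y)-\varphi_1(x)-\varphi_2(y)$ is a.e. invariant under small shifts $(t,-t)$. Near the origin it is therefore a.e. a function of $x+y$. ∎

**Lemma 3.** *Suppose that, a.e. on $E_3$,*
$$L(x,y,z)=a(x,y)+b(x+y,z)=c(x,z)+e(x+z,y).$$
*Then $L=\varphi_1(x)+\varphi_2(y)+\varphi_3(z)+\varphi_4(x+y+z)$ a.e. on $E_3$.*

*Proof in the discrete case.* By moving terms into $a$ and $c$, we may assume $b(\cdot,0)=e(\cdot,0)=0$. Put $F(x)=L(x,0,0)$. Setting $z=0$ gives $a(x,y)=F(x)+e(x,y)$, and setting $y=0$ gives $c(x,z)=F(x)+b(x,z)$. Therefore
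$$e(x,y)+b(x+y,z)=b(x,z)+e(x+z,y),\tag{9}$$
and both sides equal $L-F$.

Choose $H$ on $E$ with $H(x+1)-H(x)=e(x,1)$. Put $\bar e(x,y)=e(x,y)-H(x+y)+H(x)$, and define $\bar b$ in the same way. These functions satisfy (9), and $\bar e(\cdot,1)=0$.

Taking $y=1$ shows that $\bar b(x,z)$ does not depend on $x$. Taking $z=1$ then shows that $\bar e(x,y)$ does not depend on $x$. So
$$L=F(x)-H(x)+\bar e(0,y)+\bar b(0,z)+H(x+y+z).$$

*Proof in the continuous case.* The set $E_3$ is open and convex. We first work near one of its points. The second expression for $L$ gives
$$\Delta_{(0,r,0)}\Delta_{(t,0,-t)}L=0.\tag{10}$$
The operator $\Delta_{(s,-s,0)}$ annihilates $b(x+y,z)$. Applying it to (10) shows that $a$ satisfies the hypothesis of Lemma 2. Hence, locally,
$$L=\varphi_1(x)+\varphi_2(y)+G(x+y+z,z)$$
for some $G$. Now (10) says that $\Delta_{(r,0)}\Delta_{(0,-t)}G=0$. The rectangle rule gives the required decomposition locally.

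It remains to glue the local decompositions. By Lemma 1, at each point of $E_3$ the germ of $\varphi_1$ is unique modulo affine functions. This class of germs is locally constant along the slice of $E_3$ on which $x$ is fixed. The slice is connected, so the class depends only on $x$.

We can thus cover $E$ by a locally finite sequence of open intervals, with only consecutive ones overlapping, each carrying a function that represents these classes. On overlaps the functions differ by affine functions. Correcting them successively gives a single $\varphi_1$ on $E$.

Construct $\varphi_2,\varphi_3,\varphi_4$ in the same way. The difference between $L$ and the sum of the four terms is locally affine on $E_3$, hence affine. It can be absorbed into $\varphi_1,\varphi_2,\varphi_3$. ∎

## 5. Proof of Theorem B

**Sufficiency.** Every diamond lies in a block. We have $B_1\setminus B_0=B_3\setminus B_2$ and $B_2\setminus B_0=B_3\setminus B_1$. So under (2), both sides of (1) have density
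$$k_{B_1\setminus B_0}(y)\,k_{B_2\setminus B_0}(z)\,h_{B_3}(x+y+z)/h_{B_0}(x).$$
Theorem A applies.

**Uniqueness.** Call a pair $(h,h')$ of positive functions a *gauge* for $B\subsetneq B'$ if $q_{BB'}(x,y)h(x)/h'(x+y)$ is a.e. a function of $y$. By Lemma 1, if $(h,h')$ is one gauge, then the gauges are exactly
$$(ce^{\theta x}h,\;c'e^{\theta x}h'),\qquad c,c'>0,\ \theta\in\mathbb R.\tag{11}$$

Consider two solutions of (2) on any sublattice with at least two members. By (11), the ratio of their functions $h_B$ is $e^{\theta_Bx+v(B)}$, and $\theta_B$ agrees on comparable sets. Any two sets lie in their union, so $\theta_B$ is constant. Since $k$ depends only on the difference set, so does $v(B')-v(B)$. Thus $v$ is additive, which proves (3).

**Necessity.** Assume (1). Say that $h$ and $ce^{\theta x}h$ belong to the same *class*. By (11), a pair $B\subsetneq B'$ that has a gauge assigns a class to each of its two endpoints. Any function in the class assigned to $B$ can be completed to a gauge.

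*Step 1: one diamond.* Abbreviate $q_{B_iB_j}$ to $q_{ij}$. Take logarithms of the densities in (1). Lemma 3 gives positive functions with
$$q_{01}(x,y)q_{13}(x+y,z)=q_{02}(x,z)q_{23}(x+z,y)=\frac{k_1(y)k_2(z)h_3(x+y+z)}{h_0(x)}.$$
Put $h_1(u)=\int k_2(z)h_3(u+z)\,m(dz)$. Integrating over $z$ gives
$$q_{01}(x,y)=k_1(y)h_1(x+y)/h_0(x).$$
In particular $0<h_1<\infty$ a.e. Division then gives $q_{13}(u,z)=k_2(z)h_3(u+z)/h_1(u)$.

The other route is symmetric. So all four sides of a diamond have gauges, and two sides that meet at a vertex assign it the same class.

*Step 2: finite lattices.* Fix a component of the incomparability graph with at least two vertices. Call a sublattice $\mathcal K$ *good* if it is generated by a finite connected subfamily $\mathcal H$ of this component, with $|\mathcal H|\ge2$. Every finite subset of the block lies in a good lattice.

In a good lattice, only $\bot$ and $\top$ are comparable with all members. Indeed, such a member $B$ cannot belong to $\mathcal H$. It divides $\mathcal H$ into the sets below $B$ and those above $B$, and no edge joins the two parts. So one part is empty, which forces $B=\bot$ or $B=\top$.

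Call a pair $B\subsetneq B'$ in $\mathcal K$ a *step* if $B'\setminus B$ is one cell. Fix $B\notin\{\bot,\top\}$. Any two steps going up from $B$ are sides of a common diamond. So are any two steps going down from $B$.

Moreover, there are a maximal cell $p$ inside $B$ and a minimal cell $p'$ outside $B$ with $p\not\le p'$. Otherwise every cell inside $B$ would lie below every cell outside, and $B$ would be comparable with all members. The sets
$$B\setminus p,\qquad B,\qquad(B\setminus p)\cup p',\qquad B\cup p'$$
form a diamond containing one downward and one upward step at $B$.

By Step 1, all steps at $B$ have gauges and assign the same class to $B$. Since $\mathcal K$ has at least two cells, every step has an endpoint other than $\bot$ and $\top$.

We can therefore choose gauges $(h_0,h_1),(h_1,h_2),\dots,(h_{n-1},h_n)$ successively along a maximal chain. Multiplying the transition densities shows that, given $X_\bot=x$, the cell increments have density
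$$\frac{h_n(x+\sum_py_p)}{h_0(x)}\prod_pk_p(y_p).\tag{12}$$
For $B\in\mathcal K$ define
$$h_B(u)=\int h_n\Big(u+\sum_{p\not\subseteq B}y_p\Big)\prod_{p\not\subseteq B}k_p(y_p)\,m(dy_p).$$
For a union $C$ of cells, let $k_C$ be the convolution of the $k_p$ with $p\subseteq C$.

Take marginals of (12). They show that $0<h_B<\infty$ a.e. They also show that, given $X_\bot$ and the increments inside $B$, the increments inside $B'\setminus B$ have density
$$\frac{h_{B'}(X_B+\sum y_p)}{h_B(X_B)}\prod k_p(y_p),$$
where the sum and product run over the cells of $B'\setminus B$. The density of their sum is (2). Thus (2) has a solution on every good lattice.

*Step 3: the whole block.* Fix a good lattice $\mathcal K_*$ and a solution on it. On each good $\mathcal K\supseteq\mathcal K_*$, use (3) to choose a solution whose functions $h_B$, $B\in\mathcal K_*$, are constant multiples of the fixed ones.

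Apply uniqueness on $\mathcal K\cap\mathcal K'$. It shows that, for every $B$ in the block, $h_B$ is now independent of $\mathcal K$ up to a constant factor. Choose one representative $h_B$ for each $B$.

Then (2) holds with functions $k_{BB'}$ that may depend on the pair $(B,B')$. Whenever $B'\setminus B=D'\setminus D$, we have $k_{BB'}=e^{\kappa}k_{DD'}$ for a constant $\kappa=\kappa(B,B',D,D')$. Replacing $h_B$ by $e^{v(B)}h_B$ removes all these constants exactly when
$$v(B')-v(B)-v(D')+v(D)=\kappa(B,B',D,D')$$
for all such quadruples.

By Step 2, every finite subsystem of these linear equations is solvable. Their right sides therefore define a linear functional on the span of their left sides, inside the vector space with basis the block. Any linear extension of this functional gives the required $v$. ∎

## 6. Proof of Theorem C

Given a triplet and $K=(0,z]$, let $Y$ be the sheet on $K$ with independent increments of laws $\pi_C$. Define $\mathbf M_K$ as the image of
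$$\operatorname{Law}(Y)\otimes\sum_{n\ge0}\frac1{n!}\big(\Pi|_{K\times\{|y|>1\}}\big)^{\otimes n}$$
under the map $(Y,(z_i,y_i)_{i\le n})\mapsto Y+\sum_iy_i1_{\{z_i\le\,\cdot\,\}}$. Under $\mathbf M_K$, the increments over a partition of $K$ into finite unions of boxes $C_j$ have image measure $\bigotimes_j\lambda_{C_j}$.

We use the multiparameter Lévy–Itô theorem [AMSW]; see also [DW, Section 2].

> A sheet on $K$ that is continuous in probability and has independent increments has law $e^{-\Pi(K\times\{|y|>1\})}\mathbf M_K$, for a unique triplet on $K$ with $\Pi(K\times\{|y|>1\})<\infty$. Every such triplet occurs. There is a version whose paths are right-continuous, have limits from all orthants, and are a.s. continuous at each fixed point. Its jumps form a Poisson process of intensity $\Pi$.

Here a jump is the limit of the increments over boxes shrinking to a point.

**The converse.** Theorem B gives a positive set-Markov sheet. Its law on $K$ is $h_K(X_K)\,\mathbf M_K$, since the two measures agree on every grid. Under $\mathbf M_K$, almost every path is bounded and is continuous at any given point. So the sheet is regular.

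**The direct part.** Let $X$ be regular, positive and set-Markov, with $f,k,h$ from Theorem B. The difficulty is that $k_C$ need not be integrable. We show that the total mass becomes finite once large jumps are excluded.

*Step 1: a product measure.* For boxes $D=(0,z]$ put $k_D=f_D$. Every other box is a difference of members of $\mathcal L_d$, so $k_D$ is already defined.

For a finite union $C$ of boxes, let $\nu_C$ be the convolution of the measures $k_D\,m$ over the cells $D$ of a grid partition of $C$. Put $\nu_\emptyset=\delta_0$. Adding cells in lexicographic order and using (4) shows that $\nu_C$ is unchanged when the grid is refined. In the same way, $\nu_B=f_B\,m$ and $\nu_{B'\setminus B}=k_{B'\setminus B}\,m$. For disjoint sets, $\nu_{C\cup C'}=\nu_C*\nu_{C'}$.

Fix $K=(0,z]$ with $z$ dyadic, and define a measure on $\mathcal F_K$ by
$$R=h_K(X_K)^{-1}\,P.$$
By (2), the increments over the cells of any grid partition of $K$ have image measure $\bigotimes_D\nu_D$ under $R$.

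The function $h_K$ is essentially bounded away from zero on bounded subsets of $E$. This is trivial in the discrete case. In the continuous case, take $K'\supsetneq K$. By (4), $h_K$ agrees a.e. with $x\mapsto\int k_{K'\setminus K}(y)h_{K'}(x+y)\,dy$. This function is positive on the closure of $E$. It is also lower semicontinuous, since truncating both factors exhibits it as an increasing limit of continuous functions.

Hence there are constants $c_r$ such that
$$R(A)\le c_rP(A)\qquad\text{whenever }A\subseteq\{|X_K|\le r\}.\tag{13}$$
In particular $\nu_C[-r,r]\,\nu_{K\setminus C}[-1,1]\le c_{r+1}$ for $C\subseteq K$. The second factor is positive, so $\nu_C$ is finite on bounded sets.

Inequality (13) also gives
$$\nu_C\{1<|y|\le r\}\;\nu_{K\setminus C}[-2,2]\le c_{r+2}P(|X_C|>1),$$
$$\nu_C[-1,1]\;\nu_{K\setminus C}[-2,2]\ge R(|X_C|\le1,\ |X_K|\le1)\ge\nu_K[-1,1]-c_1P(|X_C|>1).$$
The sheet is uniformly continuous in probability on the closure of $K$. Dividing the two inequalities, we obtain for each $r$
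$$\frac{\nu_C\{1<|y|\le r\}}{\nu_C[-1,1]}\longrightarrow0\qquad\text{as }\operatorname{diam}C\to0,\tag{14}$$
uniformly over unions $C\subseteq K$ of at most $d$ disjoint boxes.

*Step 2: paths with bounded increments have finite mass.* Let $\mathcal D_n(C)$ be the set of half-open dyadic cubes of side $2^{-n}$ contained in $C$. We claim that, for each $r$,
$$\limsup_{n\to\infty}\prod_{D\in\mathcal D_n(K)}\nu_D[-r,r]<\infty.\tag{15}$$
The proof adapts the first-passage argument behind Ottaviani's inequality.

By (14), we can divide $K$ into finitely many dyadic cubes $C$, each so small that
$$\nu_{C'}\{1<|y|\le r+3\}\le\tfrac12\nu_{C'}[-1,1]\tag{16}$$
for every union $C'\subseteq C$ of at most $d$ disjoint boxes. It suffices to bound the product over one such $C$.

For large $n$, list $\mathcal D_n(C)$ lexicographically as $D_1,\dots,D_N$. For $0\le j\le N$ put
$$C_j=\bigcup_{i>j}D_i,\qquad a_j=\nu_{C_j}[-1,1],\qquad Z_j=\prod_{i>j}\nu_{D_i}[-r,r].$$
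Each $C_j$ is a union of at most $d$ disjoint boxes. Let $\zeta=\max_jZ_j/a_j$, which is finite.

Fix $j$, and use the measure $\bigotimes_{i>j}\nu_{D_i}$ on sequences $(y_{j+1},\dots,y_N)$. Classify the sequences by the first index $i$ with $|y_{j+1}+\dots+y_i|>2$.

By (16), the sequences with no such index have mass at most $\nu_{C_j}[-2,2]\le\frac32a_j$. Let $e_i$ be the mass of the initial segments $(y_{j+1},\dots,y_i)$ that have first index $i$ and all entries in $[-r,r]$. Then
$$Z_j\le\tfrac32a_j+\sum_{i>j}e_iZ_i\le\tfrac32a_j+\zeta\sum_{i>j}e_ia_i.$$

The sum of such an initial segment has modulus in $(2,r+2]$. Append any tail whose sum lies in $[-1,1]$. The resulting sets of sequences are disjoint for different $i$ and have masses $e_ia_i$. Their total sums have modulus in $(1,r+3]$. So (16) gives $\sum_ie_ia_i\le a_j/2$.

Thus $\zeta\le\frac32+\frac12\zeta$, so $\zeta\le3$. In particular $Z_0\le3\nu_C[-1,1]$, independently of $n$. This proves (15).

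*Step 3: independent increments.* For a dyadic box $C$ put
$$J(C)=\limsup_{n\to\infty}\ \max_{D\in\mathcal D_n(C)}|X_D|,$$
and let $G_r=\{J(K)\le r\}$. Fatou's lemma and (15), applied with $r+1$, give $R(G_r)<\infty$. Regularity gives $J(K)<\infty$ a.s. So for all large $r\ge1$ we have a probability measure
$$P_r=R(\,\cdot\cap G_r)/R(G_r),$$
which is absolutely continuous with respect to $P$.

For a dyadic box $C\subseteq K$, put $w(y)=\int h_K(y+u)\,\nu_{K\setminus C}(du)$. The law of $X_C$ is $w\nu_C$, so $0<w(X_C)<\infty$ a.s. Let $R_C$ be the law under $P$ of all dyadic increments inside $C$, weighted by $1/w(X_C)$.

At each fine level $n$, the marginal of $R_C$ is the $\sigma$-finite measure $\bigotimes_{D\in\mathcal D_n(C)}\nu_D$. By the uniqueness theorem for measures, $R_C$ does not depend on $K$, and
$$R=\bigotimes_{C\in\mathcal D_n(K)}R_C$$
on the dyadic increments, for all large $n$.

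The event $G_r=\bigcap_{C\in\mathcal D_n(K)}\{J(C)\le r\}$ is a product event. Hence the increments over disjoint dyadic boxes are independent under $P_r$. Since $P_r\ll P$, the sheet is continuous in $P_r$-probability. So independence extends to all disjoint boxes.

*Step 4: identification.* By the Lévy–Itô theorem, $P_r$ has a triplet $(b_r,\Lambda_r,\Pi_r)$. For the paths in that theorem, $J(K)$ is the largest modulus of a jump. This is clear for step functions, and these paths are uniform limits of step functions. Thus $\Pi_r$ is carried by $\{|y|\le r\}$.

For $r'>r$ we have $P_r=P_{r'}(\cdot\mid G_r)$. This conditioning deletes the Poisson jumps of modulus greater than $r$ and changes nothing else. So $b_r$ and $\Lambda_r$ do not depend on $r$, and the $\Pi_r$ are restrictions of one measure $\Pi$. The product structure in Step 3 shows that these triplets are also consistent as $K$ increases. They define a triplet on $U$.

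On $G_r$, the measure $R$ is a constant multiple of $\mathbf M_K$. Since $\mathbf M_K(G_1)=1$, the constant is $R(G_1)\in(0,\infty)$, whatever $r$ is. Letting $r\to\infty$ gives $R=R(G_1)\,\mathbf M_K$.

Consequently, for every finite union of boxes $C\subseteq K$,
$$\nu_C\otimes\nu_{K\setminus C}=R(G_1)\,\lambda_C\otimes\lambda_{K\setminus C}.$$
So $\nu_C=c(C)\lambda_C$ for some $c(C)\in(0,\infty)$. Both families turn disjoint unions into convolutions, so $\log c$ is additive. The replacement (3) with $\theta=0$ and $v=\log c$ turns $\nu_C$ into $\lambda_C$. ∎

## 7. Proof of Corollary D

Suppose $X$ is set-Markov, and apply Theorem C with $E=\mathbb R$. Continuity of the paths gives $J(K)=0$, so $\Pi=0$. Thus $\lambda_C=N(b_C,\Lambda(C))$, and positivity gives $\Lambda(C)>0$ for every box $C$.

On $K=(0,t]^d$, the law of $X$ is that of $b+W$ reweighted by a function of the total. Hence the variables
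$$X_C-\frac{\Lambda(C)}{\Lambda(K)}X_K,\qquad C\subseteq K,\tag{17}$$
are jointly Gaussian and independent of $X_K$. Their covariance is $\Lambda(C\cap D)-\Lambda(C)\Lambda(D)/\Lambda(K)$.

Choose $C=(0,s]^d$ with $\Lambda(C)=\Lambda(K)/2$. Given $X_K$, the variable $X_C$ is Gaussian with variance $\Lambda(K)/4$. Therefore
$$P\Big(\sup_z|X_z|\le r\Big)\le P(|X_C|\le r)\le\frac{4r}{\sqrt{2\pi\Lambda(K)}}.$$
The left side is positive for some $r$ and does not depend on $t$. So $\Lambda(U)<\infty$.

Now let $t\uparrow1$ in (17), and put $Z=X_{(1,\dots,1)}$. The sheet $X_C-\Lambda(C)Z/\Lambda(U)$ is Gaussian and independent of $Z$. It has the covariance of $W_C-\Lambda(C)W_U/\Lambda(U)$. Its paths are continuous and vanish at $(1,\dots,1)$, so the same holds for its mean $\beta$. This is (6).

Conversely, assume (6). Let $g_C$ be the $N(\beta_C,\Lambda(C))$ density, where $\beta_U=0$ and $\beta_{U\setminus B}=-\beta_B$. Conditioning on $Z$ shows that the increments over a grid partition of $B\in\mathcal L_d$ have density
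$$h_B\Big(\sum_Dy_D\Big)\prod_Dg_D(y_D),\qquad h_B(x)=\mathbb E\,\frac{g_{U\setminus B}(Z-x)}{g_U(Z)}.$$
So $X$ is set-Markov, with transition densities (2). ∎

## 8. Examples and scope

**The examples of [BI].** Independent increments correspond to $h\equiv1$. The counting process of $n$ independent points with law $F$ has $E=\{0,\dots,n\}$ and
$$k_C(y)=\frac{F(C)^y}{y!},\qquad h_B(x)=\frac{F(B^c)^{n-x}}{(n-x)!}.$$
The Dirichlet process with parameter $\alpha$ has $E=(0,1)$ and
$$k_C(y)=\frac{y^{\alpha(C)-1}}{\Gamma(\alpha(C))},\qquad h_B(x)=\frac{(1-x)^{\alpha(B^c)-1}}{\Gamma(\alpha(B^c))}.$$
The last two processes are positive on $\mathcal L_d$ when $F$ and $\alpha$ have full support. They are covered by Theorem B. Theorem C is proved only for unbounded $E$.

**Incomparable sets are needed.** A totally ordered lattice has no diamonds, so every Markov system on it is realisable. The rigidity in Theorems B and C has no one-parameter counterpart.

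**Positivity cannot be weakened to absolute continuity.** Let $Y$ be a gamma sheet, let $\varepsilon$ be an independent fair sign, and put $X=\varepsilon Y$. Since $X_B$ determines $\varepsilon$, the sheet $X$ is set-Markov. Its grid increments have joint densities, and each $X_B$ has an a.e. positive density on $\mathbb R$.

However, every increment has the same sign as $X_B$. This is impossible under (2), even if $k$ is allowed to vanish. Theorem A covers such degenerate systems, but I do not classify them.

**Infinite mass really occurs.** Take $E=\{0,1,2,\dots\}$, $\Lambda=0$, $b_C=|C|$ (Lebesgue measure) and $\Pi=dz\otimes\sum_{j\ge1}j!\,\delta_j$. Then (5) gives $k_C(n)$ as the coefficient of $t^n$ in the formal power series
$$e^{-|C|}\exp\Big(|C|\sum_{j\ge1}j!\,t^j\Big).$$
For any strictly positive probability sequence $(p_n)$, put
$$h_B(x)=\sum_{n\ge x}p_n\,\frac{k_{U\setminus B}(n-x)}{k_U(n)}.$$
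These functions satisfy (4) and $\sum_xk_B(x)h_B(x)=1$. By Theorem C they define a regular positive set-Markov sheet.

Since $k_C(n)\ge e^{-|C|}|C|\,n!$ for $n\ge1$, no exponential tilt of $k_C$ is summable. By the uniqueness in Theorem B, this sheet is not a Doob transform of any probability law with independent increments. So the infinite measures in Theorems B and C cannot be avoided.
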